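\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
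\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Derived length and character heights]{Defect groups and the number of irreducible characters of positive height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of an arbitrary finite group, with defect group $D$ and with $n$ irreducible characters of positive height. We prove that the derived length of $D$ is at most $n+1$. This settles a conjecture of Cossey, Lewis, Schaeffer Fry and Tong-Viet with the best possible constant, and it contains their bound for Sylow subgroups. We also prove that the derived length of $D$ is at most $(1+o(1))\log_2 n$, which is the correct order of growth.
\end{abstract}

\maketitle

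\section{Introduction}

Let $G$ be a finite group, $p$ a prime, and $B$ a $p$-block of $G$ with defect group $D$. Brauer's height zero conjecture, now a theorem \cite{KM13,MNST,Ru}, says that $D$ is abelian exactly when all irreducible characters in $B$ have height zero. It is natural to ask how far $D$ can be from abelian when only a few of them have positive height. We write $n_p(B)$ for the number of characters of positive height in $\Irr(B)$, and $n_p(G)$ for the number of characters in $\Irr(G)$ of degree divisible by $p$.

Cossey, Lewis, Schaeffer Fry and Tong-Viet \cite[Theorem 1]{CLST} showed that the derived length of a Sylow $p$-subgroup $P$ of $G$ satisfies $\dl(P)\le n_p(G)+1$. They conjectured that $\dl(D)\le n_p(B)+k$ for all blocks and some absolute constant $k$ \cite[Conjecture 3]{CLST}, and proved this with $k=1$ for $p$-solvable groups. We prove the conjecture, with $k=1$, for all finite groups.

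\begin{theorem}\label{th:main}
Let $B$ be a $p$-block of a finite group with defect group $D$. Then $\dl(D)\le n_p(B)+1$.
\end{theorem}

For the principal block, this says that the inequality $\dl(P)\le n_p(G)+1$ remains true when only the characters in that block are counted.

\begin{example}
Equality holds in Theorem \ref{th:main} for blocks with nontrivial abelian defect groups, and for $G=D_8$. It also holds for the faithful $2$-blocks of maximal defect of $3.\mathrm{M}_{22}$. Their characters of positive height have degrees $210$ and $330$, and their defect groups have derived length $3$.
\end{example}

When $n_p(B)$ is large, a much stronger bound holds.

\begin{theorem}\label{th:log}
There is an absolute constant $C$ such that, for every $p$-block $B$ of a finite group with defect group $D$ and $n=n_p(B)\ge3$,
\[
\dl(D)\le \log_2 n+C\log_2\log_2 n .
\]
In particular, $\dl(P)\le(1+o(1))\log_2n_p(G)$ as $n_p(G)\to\infty$, uniformly in $G$ and $p$.
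\end{theorem}

Examples of the kind found by Kov\'acs and Leedham-Green \cite{KLG} give $p$-groups of arbitrarily large derived length with $\dl(P)\ge\frac13\log_2n_p(P)-1$; see the end of Section \ref{s:log}. So the order of growth in Theorem \ref{th:log} is correct. We do not determine the best coefficient, which lies between $\frac13$ and $1$.

Both theorems depend on the following result on quasi-simple groups, and thus on the classification of finite simple groups. For a block $b$ of $L$, let $\Aut(L)_b$ be its stabilizer in $\Aut(L)$, and let $n_p^*(b)$ be the number of $\Aut(L)_b$-orbits on the characters of positive height in $b$.

\begin{theorem}\label{th:quasi}
Let $L$ be quasi-simple with $p\nmid|Z(L)|$, and let $b$ be a $p$-block of $L$ with nonabelian defect groups. Let $X$ be a $p$-subgroup of $\Aut(L)_b$ with $\Br_X(b)\ne0$. Then $2^{\dl(X)}=O(n_p^*(b))$, and one of the following holds.
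\begin{enumerate}[\rm(i)]
\item $\dl(X)\le n_p^*(b)+1$.
\item $p=2$, $L/Z(L)\cong\PSL_3(4)$, $\dl(X)=3$, and $X$ has no fixed point on some $\Aut(L)_b$-orbit of height zero characters of $b$.
\end{enumerate}
\end{theorem}

The closest earlier work is \cite{CLST}, and our treatment of normal $p$-subgroups extends the induction used there. The main tool for this is the projective height zero conjecture of Malle and Navarro \cite{MN}, which Sambale \cite{Sa} deduced from Brauer's conjecture. Theorem \ref{th:main} was known for blocks of symmetric and alternating groups, and of general linear groups in defining characteristic, by \cite{GMS}. For related bounds in terms of other invariants, see \cite{MST} for classes of $p$-elements, \cite{Fan} for the number of all characters in a block, and \cite{Co} for blocks of solvable groups. Navarro's question \cite{Na16}, whether $\dl(P)$ is at most one more than the number of character \emph{degrees} divisible by $p$, is not answered here.

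\medskip
Section \ref{s:prelim} contains the general lemmas. In Section \ref{s:red} we deduce Theorem \ref{th:main} from Theorem \ref{th:quasi}. The latter is proved in Section \ref{s:simple}, with subsections for the sporadic groups, the alternating groups, and the groups of Lie type in non-defining and in defining characteristic. Theorem \ref{th:log} is proved in Section \ref{s:log}.

\medskip\noindent\textbf{Notation.}
We follow \cite{Na98} for blocks and \cite{CE04,GM} for groups of Lie type. The constants in $O(\cdot)$ are absolute, logarithms are to base $2$, and $\pi(m)$ is the number of partitions of $m$. We identify a block $b$ of $L$ with its idempotent in characteristic $p$. If a $p$-group $X$ acts on $L$ and fixes $b$, then $\Br_X(b)$ is the truncation of $b$ to $C_L(X)$. Thus $\Br_X(b)\ne0$ means that $X$ fixes an element in the support of $b$. For $X\le L$, it means that $X$ lies in a defect group of $b$.

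\section{Preliminaries on \texorpdfstring{$p$}{p}-groups and blocks}\label{s:prelim}

We begin with some known facts.

\begin{lem}\label{lem:pgroups}
\begin{enumerate}[\rm(a)]
\item A group of order $p^n$ and derived length $k+1$ has $n\ge2^k+2k-2$. Groups of order dividing $p^5$, $2^6$ or $3^6$ are metabelian.
\item A Sylow $p$-subgroup of $\Sym_m$ has derived length $\lfloor\log_pm\rfloor$.
\item A nonabelian group with cyclic center is not the derived subgroup of a $p$-group.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite{Mann,ENS} for (a), and \cite[III.15.3 and III.7.8]{Hu} for (b) and (c).
\end{proof}

We call a block $B$ of $G$ \emph{reduced} if it satisfies two conditions. Every block of a normal subgroup covered by $B$ is $G$-stable, and $N\le Z(G)O_p(G)$ whenever $B$ covers a nilpotent block of $N\lhd G$. By the Fong--Reynolds theorem and \cite{KP}, every block is Morita equivalent, over a $p$-adic ring, to a reduced block with an isomorphic defect group (see \cite{AE}). Such an equivalence preserves heights. If $B$ is reduced, then $F^*(G)=Z(G)O_p(G)E(G)$, and the blocks of components covered by $B$ have noncentral defect groups.

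\begin{lem}\label{lem:relative}
Let $B$ be a block of $G$ with defect group $D$. Let $N\lhd G$, and let $\theta\in\Irr(N)$ lie in a block covered by $B$. Then $\Irr(B|\theta)$ is nonempty, and the following hold.
\begin{enumerate}[\rm(a)]
\item If $\Irr(B|\theta)$ contains a character of height zero, then $\theta$ has height zero and some $G$-conjugate of $\theta$ is $D$-invariant.
\item If $DN/N$ is nonabelian, then $\Irr(B|\theta)$ contains a character of positive height.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is \cite[Theorem 9.4]{Na98}, and (a) is \cite[Theorem 4.4]{Mu94}. For (b) we use the following consequence of \cite{Sa} and the height zero theorem. \emph{If all characters of a block over a given character of a central $p$-subgroup have height zero, then the defect group is abelian modulo that subgroup.}

Suppose that all characters in $\Irr(B|\theta)$ have height zero. Let $B_\theta$ be the block of $G_\theta$ containing the Clifford correspondent of one of them. Induction maps $\Irr(B_\theta|\theta)$ into $\Irr(B|\theta)$ and preserves defects, and a defect group of $B_\theta$ lies in one of $B$. So the two blocks have a common defect group, and we may assume that $\theta$ is $G$-invariant.

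Take a finite central extension $\wh G$ of $G$ by a group $Z$, containing $N$ as a normal subgroup with $N\cap Z=1$, such that $\theta$ extends to $\tau\in\Irr(\wh G)$. Let $\wh B$ be the block of $\wh G$ containing $B$, with defect group $\wh D$. Write a character in $\Irr(B|\theta)$ as $\tau\beta$ with $\beta\in\Irr(\wh G/N)$, and let $\bar B$ be the block of $\wh G/N$ containing $\beta$. By \cite[\S1]{Mu96}, we have $\tau\Irr(\bar B)\subseteq\Irr(\wh B)$, and $\bar B$ has a defect group contained in $\wh DN/N$.

Let $\beta'\in\Irr(\bar B)$ lie over the same character of $Z_p$ as $\beta$. Then $\tau\beta'\in\Irr(B|\theta)$. Since $\theta(1)_p\ge|N:D\cap N|_p$, we obtain
\[
\beta'(1)_p=|G:D|_p/\theta(1)_p\le|G:DN|_p=|\wh G:\wh DN|_p .
\]
Hence $\wh DN/N$ is a defect group of $\bar B$, and every such $\beta'$ has height zero. Therefore $\wh DN/Z_pN\cong DN/N$ is abelian.
\end{proof}

\begin{lem}\label{lem:classes}
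Let $N\lhd G$, and let $B$ cover a $G$-stable block $b$ of $N$. If $DN/N$ is nonabelian, then $n_p(B)$ is at least the number of $G$-classes that meet a defect group of $b$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:relative}(b), $n_p(B)$ is at least the number of $G$-orbits on $\Irr(b)$. By Brauer's permutation lemma, this is the number of $G$-orbits on the columns of the generalized decomposition matrix of $b$. Every element of a defect group of $b$ labels at least one column.
\end{proof}

For a partition $\mu$, put $\nu(\mu)=\sum(i-1)\mu_i$.

\begin{lem}\label{lem:partitions}
Let $p$ be odd and $(m,p)\ne(3,3)$. There are at least $\lfloor m/p\rfloor$ partitions $\mu$ of $m$ with $p\mid\chi^\mu(1)$ and with pairwise distinct values $\nu(\mu)$.
\end{lem}

\begin{proof}
If $p\nmid m$, take the hooks $(m-j,1^j)$ with $j\equiv-1\pmod p$, which have degree $\binom{m-1}{j}$. If $p\mid m$, take the partitions $(m-i,2,1^{i-2})$ with $2\le i\le m-2$ and $p\nmid i$. They have degree
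\[
\frac{m(m-2)(m-3)}{i(m-i)}\binom{m-4}{i-2},
\]
and there are $m-2-m/p\ge m/p$ of them.
\end{proof}

\section{Reduction to quasi-simple groups}\label{s:red}

In this section we assume Theorem \ref{th:quasi}.

\begin{prop}\label{prop:components}
Let $M\lhd G$ be a central product of $G$-conjugate quasi-simple groups $L_1,\dots,L_t$, with $p\nmid|Z(M)|$. Suppose that $B$ covers a $G$-stable block $b_M$ of $M$ of positive defect. Put $n=n_p(B)$ and $d=\dl(D/C_D(M))$. Then $d\le n+1$ and $2^d=O(n+1)$.
\end{prop}

\begin{proof}
Write $b_M=b_1\cdots b_t$, where $b_i$ is a block of $L_i$. Let $K=\bigcap N_G(L_i)$, and let $X_i$ be the image of $D\cap K$ in $\Aut(L_i)$. As $B=Bb_i$ and $\Br_{D\cap K}(B)\ne0$, we have $\Br_{X_i}(b_i)\ne0$. Number the factors so that $x=\dl(X_1)$ is maximal. By Lemma \ref{lem:pgroups}(b),
\[
d\le x+\lfloor\log t\rfloor\le x+t-1 .
\]

Suppose first that the $b_i$ have abelian defect groups. Then $X_1\cap\Inn(L_1)$ is abelian. The $p$-subgroups of $\Out(L_1)$ are metabelian \cite[Theorem 2.5.12]{GLS}, so $x\le3$. If $d\le2$, the height zero theorem gives the result. If $d\ge3$, then $DM/M$ is nonabelian. Elements of a defect group of $b_M$ with different numbers of nontrivial coordinates are not $G$-conjugate. So Lemma \ref{lem:classes} gives $n\ge t+1$, and both claims follow.

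Now suppose that the defect groups are nonabelian, and put $a=n_p^*(b_1)\ge1$. Conjugation in $G$ identifies the sets of $\Aut(L_i)_{b_i}$-orbits on $\Irr(b_i)$ for the various $i$. The multiset of orbits determined by a character $\theta_1\otimes\dots\otimes\theta_t\in\Irr(b_M)$ is then invariant under $G$-conjugation. Take $j$ of the $\theta_i$ in one orbit of positive height, where $1\le j\le t$, and the others of height zero. This gives $at$ pairwise non-conjugate characters of positive height in $b_M$. By Lemma \ref{lem:relative}(a), $n\ge at$. Hence $2^d\le2^xt=O(n)$, and in case (i) of Theorem \ref{th:quasi} we have $d\le a+t\le n+1$.

In case (ii), take all the $\theta_i$ in the orbit provided there. This character has height zero, and none of its $G$-conjugates is $D$-invariant. By Lemma \ref{lem:relative}(a), it accounts for one more character of positive height in $B$. Thus $n\ge t+1\ge d-1$.
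\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use induction on $|D|$, and we may assume that $B$ is reduced. By the height zero theorem, we may also assume that $\dl(D)\ge3$.

Suppose that $G$ has a minimal normal $p$-subgroup $N$. Then $N$ is abelian, so $D/N$ is not. The block $B$ dominates a block $\bar B$ of $G/N$ with defect group $D/N$ \cite[Theorem 9.9]{Na98}, and characters of $\bar B$ have the same height in $B$. By Lemma \ref{lem:relative}(b), $B$ also has a character of positive height over a nontrivial character of $N$. Therefore
\[
n_p(B)\ge n_p(\bar B)+1\ge\dl(D/N)\ge\dl(D)-1 .
\]

If $O_p(G)=1$, then $Z(F^*(G))$ is a $p'$-group, and $D$ acts faithfully on $E(G)$. So $\dl(D)=\dl(D/C_D(M))$ for the product $M$ of some $G$-orbit of components. Now apply Proposition \ref{prop:components}.
\end{proof}

\section{Finite quasi-simple groups}\label{s:simple}

We now prove Theorem \ref{th:quasi}. Put $a=n_p^*(b)$. The height zero theorem gives $a\ge1$. Hence there is nothing to prove if $X$ is metabelian, and the estimate $2^{\dl(X)}=O(a)$ is automatic in any family where $\dl(X)$ is bounded.

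\subsection{Sporadic groups and exceptional covers}

Let $L$ be a covering group of a sporadic group or of ${}^2F_4(2)'$, or an exceptional covering group of an alternating group or a group of Lie type. We may assume that $b$ is faithful on $Z(L)$, so that $\Aut(L)_b$ centralizes $Z(L)$. All data in this subsection refer to the tables in \cite{Atlas}; see also \cite{La}.

By Lemma \ref{lem:pgroups}(a), the group $X$ is metabelian unless $(L,p)$ appears in Table \ref{Tab1}, or $p=2$ and $L\in\{\mathrm{Ly},3.\mathrm{O}_7(3)\}$, or $p=3$ and $L/Z(L)\in\{\mathrm{Co}_3,\mathrm{Suz},\mathrm{Ly}\}$. In the last case a Sylow $3$-subgroup lies in a subgroup $3^5{:}\mathrm{M}_{11}$, so it is again metabelian.

Each of the remaining groups has one block of maximal defect over each character of $Z(L)$. Its other blocks have defect at most $4$, apart from a $2$-block of $\mathrm{Ly}$ of defect $7$. If the defect of $b$ is at most $4$, then $X$ is metabelian.

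By Lemma \ref{lem:pgroups}(a), we have $\dl(X)\le3,4,5,6$ when $\log_p|X|\le11,21,39,73$, respectively. Table \ref{Tab1} lists accordingly $2$, $3$, $4$ or $5$ distinct degrees of faithful characters. These degrees are divisible by $p$ and have defect at least $5$. So they occur in the blocks of maximal defect, and $a\ge\dl(X)-1$.

Finally, let $p=2$ and $L\in\{\mathrm{Ly},3.\mathrm{O}_7(3)\}$. Then $\Aut(L)_b=\Inn(L)$ and $\dl(X)\le3$. Each of the two blocks of $\mathrm{Ly}$ has $8$ characters of height zero and at least $10$ characters in all. For $3.\mathrm{O}_7(3)$ the corresponding numbers are $16$ and $18$. So $a\ge2$.

\begin{table}[htp]
\caption{Degrees of characters of positive height in blocks of maximal defect}\label{Tab1}
\centering\small
\begin{tabular}{ll|ll}\hline
$L$&Degrees&$L$&Degrees\\\hline
\multicolumn{4}{c}{$p=2$}\\\hline
$\mathrm{M}_{12}$&54, 66&$3_1.\mathrm{U}_4(3)$&210, 630\\
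$\mathrm{M}_{22}$&154, 210&$3_2.\mathrm{U}_4(3)$&126, 630\\
$3.\mathrm{M}_{22}$&210, 330&${}^2F_4(2)'$&26, 78, 300\\
$\mathrm{M}_{23}$&22, 230&Suz&364, 780, 3432\\
$\mathrm{M}_{24}$&252, 770&3.Suz&66, 78, 1716\\
$\mathrm{J}_2$&14, 70&Ru&378, 406, 3276\\
$\mathrm{J}_3$&324, 646&HN&760, 8778, 8910\\
$3.\mathrm{J}_3$&18, 324&Th&248, 27000, 30628\\
HS&22, 154&$\mathrm{Fi}_{22}$&78, 1430, 3080\\
McL&22, 770&$3.\mathrm{Fi}_{22}$&7722, 12474, 42120\\
3.McL&126, 1980&$\mathrm{Fi}_{23}$&782, 3588, 25806\\
He&680, 7650&$\mathrm{Co}_2$&2024, 7084, 12650\\
$\mathrm{Co}_3$&2024, 7084&$\mathrm{Co}_1$&276, 17250, 27300\\
ON&25916, 64790&$\mathrm{J}_4$&887778, 1776888, 95288172\\
3.ON&342, 63612&$3.\mathrm{Fi}_{24}'$&64584, 19034730, 25356672\\
$\mathrm{Fi}_{24}'$&\multicolumn{3}{l}{249458, 48893768, 74837400, 415098112}\\
B&\multicolumn{3}{l}{1139374, 9458750, 347643114, 1407126890, 4221380670}\\
M&\multicolumn{3}{l}{21296876, 842609326, 18538750076, 293553734298, 3879214937598}\\\hline
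\multicolumn{4}{c}{$p=3$}\\\hline
$\mathrm{Co}_1$&276, 17250&$2.{}^2E_6(2)$&45696, 4667520\\
$2.\mathrm{Co}_1$&24, 170016&$\mathrm{Fi}_{23}$&3588, 25806, 30888\\
$\mathrm{Fi}_{22}$&78, 429&$\mathrm{Fi}_{24}'$&57477, 1666833, 35873145\\
$2.\mathrm{Fi}_{22}$&13728, 27456&B&4371, 96255, 9550635\\
Th&27000, 85995&2.B&10506240, 8844386304, 36657653760\\
M&\multicolumn{3}{l}{293553734298, 3879214937598, 36173193327999}\\\hline
\multicolumn{4}{c}{$p=5$}\\\hline
HN&760, 8910&B&96255, 9550635\\
Ly&2480, 1152735&2.B&10506240, 410132480\\
M&\multicolumn{3}{l}{125510727015275, 1109944460516150}\\\hline
\multicolumn{4}{c}{$p=7$}\\\hline
M&\multicolumn{3}{l}{18538750076, 3879214937598}\\\hline
\end{tabular}
\end{table}

\subsection{Alternating groups}

Let $L=\Alt_n$, or let $L=2.\Alt_n$ with $p$ odd. The Sylow subgroups of $\Aut(\Alt_6)$ are metabelian, so assume $n\ne6$. Let $w$ be the weight of a block of $\Sym_n$ or $2.\Sym_n$ covering $b$. Then $X$ embeds in a Sylow $p$-subgroup of $\Sym_{pw}$ \cite{Ol,Ca}. So $\dl(X)\le k+1$, where $k=\lfloor\log_pw\rfloor$. We may assume that $k\ge2$, and it suffices to show that $a\ge2^{k-1}$.

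In a block of $\Sym_n$ of weight $w$, the character with $p$-quotient $(\mu^0,\dots,\mu^{p-1})$ has height equal to the $p$-adic valuation of
\[
w!\prod_i\chi^{\mu^i}(1)/|\mu^i|!\,;
\]
see \cite{Ol}. Conjugating a partition reverses the order of its quotient and conjugates the entries. The characters chosen below, and the height zero character with quotient $((w),\emptyset,\dots,\emptyset)$, therefore restrict to distinct $\Sym_n$-invariant irreducible characters of $\Alt_n$.

For odd $p$, take the quotients $(\mu,\emptyset,\dots,\emptyset)$ with $p\mid\chi^\mu(1)$. Lemma \ref{lem:partitions} gives $a\ge\lfloor w/p\rfloor\ge2^{k-1}$. For $p=2$ and $w$ even, take $(\mu,(1))$ with $\mu$ a hook of size $w-1$. For $p=2$ and $w$ odd, take $((w-j,1^j),\emptyset)$ with $j$ odd. In both cases $a\ge\lceil(w-1)/2\rceil\ge2^{k-1}$.

For a spin block, take the bar partitions with the given bar core and with bar quotient $(\emptyset;\mu,\emptyset,\dots,\emptyset)$. Their bars of length divisible by $p$ correspond to the hooks of $\mu$, with lengths multiplied by $p$ \cite[\S4]{Ol}. By the bar formula, the height is the $p$-adic valuation of $\chi^\mu(1)$. Different bar partitions give different $\Aut(L)$-orbits, so again $a\ge\lfloor w/p\rfloor$.

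\subsection{Groups of Lie type in non-defining characteristic}\label{ss:tools}

Among the Suzuki and Ree groups, only ${}^2F_4(2^f)$ with $p=3$ has nonabelian Sylow $p$-subgroups in non-defining characteristic. Here $X'$ embeds in $\SU_3(2^f)$, whose nonabelian $3$-subgroups are irreducible and so have cyclic center. Thus $X$ is metabelian by Lemma \ref{lem:pgroups}(c).

For the other groups we need some preparation. Let $\bH$ be connected reductive with a Frobenius map $F$ over $\FF_q$, where $q$ is a power of a prime $q_0\ne p$, and put $H=\bH^F$. An \emph{$F$-component} of $\bH$ is the product of an $F$-orbit of simple factors. We write $A_m(Q)$ with $Q<0$ for unitary type. For semisimple $x\in\bH^{*F}$, write $C(x)=C_{\bH^*}(x)$, and let $C^\circ(x)$ be its identity component.

Each block $c$ of $H$ lies in $\cE_p(H,s)$ for a semisimple $p'$-element $s$, its \emph{label}, and it meets $\cE(H,s)$ \cite[Theorem 9.12]{CE04}. We call $c$ \emph{semisimple} if it contains a semisimple character of $\cE(H,s)$.

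Let $\Delta_s$ be the uniform function whose scalar product with $R_\bT^\bH(\theta)$ is $1$ if $(\bT,\theta)$ lies in the rational series of $s$, and $0$ otherwise. Up to sign, it is the sum of the semisimple characters in $\cE(H,s)$. For a $p$-element $z$, the generalized decomposition map $d^z$ preserves uniform functions and commutes with Lusztig restriction \cite[Theorem 21.4]{CE04}.

The next lemma is essentially known (compare \cite{CE99,En}), but a direct proof is short.

\begin{lem}\label{lem:link}
Let $c$ be a block with label $s$ containing a semisimple character $\chi_0\in\cE(H,s)$. Let $t\in C(s)^F$ be a $p$-element, and let $\eta$ be a unipotent character in the principal block of $C^\circ(st)^F$. Then $c$ contains a character $\chi\in\cE(H,st)$ with
\[
\chi(1)_{q_0}=\eta(1)_{q_0}\quad\text{and}\quad \chi(1)_p/\chi_0(1)_p\ge|C(s)^F:C(st)^F|_p\,\eta(1)_p .
\]
Moreover, if the principal block of $C^\circ(s)^F$ contains all unipotent characters, then every block with label $s$ is semisimple.
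\end{lem}

\begin{proof}
Suppose that $Z(\bH)$ is connected, and let $\chi\in\cE(H,st)$ be the Jordan correspondent of $\eta$. For each pair $(\bT,\theta)$ in the series of $st$, with dual torus $\bT^*\le C(st)$, we have
\[
\langle d^1\Delta_s,R_\bT^\bH(\theta)\rangle=|T|_p^{-1}=\langle d^1(1),R_{\bT^*}^{C(st)}(1)\rangle .
\]
Both $d^1\Delta_s$ and $d^1(1)$ are uniform, so $\langle\chi,d^1\Delta_s\rangle=\pm\langle\eta,d^1(1)\rangle$. This is nonzero because $\eta$ lies in the principal block \cite[Corollary 3.25]{Na98}. Hence $\chi$ lies in the block of $\chi_0=\pm\Delta_s$, and both assertions follow.

In general, pass to a regular embedding. As $C(s)/C^\circ(s)$ is a $p'$-group, we have $t\in C^\circ(s)$, so $s$ and $t$ have commuting lifts. Take for $\chi$ a constituent, lying in $c$, of the character just constructed. The number of constituents divides $|C(st)^F:C^\circ(st)^F|$, which gives the statement on degrees. The last assertion descends in the same way.
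\end{proof}

We use two facts on unipotent blocks, from \cite{FS82}, \cite[Theorem 21.14]{CE04} and \cite{En}.
\begin{enumerate}[(U1)]
\item The principal block contains all unipotent characters if $p=2$ and all components are of type $A$, $B$, $C$ or $D$. The same holds if $p$ is odd and all $F$-components are of type $A_m(Q)$ with $Q\equiv1\pmod p$.
\item If $p\le3$, the principal block contains the Steinberg character $\mathrm{St}$ and all unipotent characters whose degree polynomial is prime to $\Phi_1\Phi_2$.
\end{enumerate}
The hypotheses of (U1) pass to connected centralizers of semisimple elements. So under either of them, every block is semisimple.

Now let $L$ be a quotient of $G=\bG^F$, where $\bG$ is simple and simply connected with root system $\Phi$. Inflate $b$ to $G$, and let $s$ be its label. A character in $\Irr(b)\cap\cE(G,st)$ is a character of $L$ if $t$ lies in the subgroup of $\bG^{*F}$ generated by unipotent elements. The order of $t$ and the number $\chi(1)_{q_0}$ are constant on $\Aut(G)$-orbits. We shall separate orbits by these two invariants.

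Choose a regular embedding $\bG\le\wt\bG$ on which the usual group $E$ of field and graph endomorphisms commuting with $F$ acts \cite[\S1.7]{GM}. Here $E$ is infinite and contains $F$ in its center, and each $p$-subgroup of $E/\langle F\rangle$ has abelian preimage in $E$. The group $\wh G=\wt G\rtimes E/\langle F\rangle$ induces all automorphisms of $G$ of $p$-power order.

Replace $X$ by a Sylow $p$-subgroup of its preimage in $\wh G$. Block idempotents are supported on $p$-regular elements, so we still have $\Br_X(b)\ne0$. The sum of the $\wt G$-conjugates of $b$ is the sum of the blocks of $\wt G$ covering $b$. Hence one of these, say $\wt b$, is $X$-stable with $\Br_X(\wt b)\ne0$.

\begin{lem}\label{lem:descent}
There are an $F$-stable and $X$-stable connected reductive subgroup $\bH\le\wt\bG$ of maximal rank and an $X$-stable block $c$ of $H$ with the following properties.
\begin{enumerate}[\rm(a)]
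\item The group $A=X\cap H$ is central in $\bH$, and $\bH=C^\circ_{\wt\bG}(A)$.
\item If $c$ is semisimple, then so is $b$.
\item The group $X/A$ embeds in $N_{\wh G}(\mathbf B_0,\bT_0)/T_0$, where $\bT_0\le\mathbf B_0$ are an $F$-stable maximal torus and an $F$-stable Borel subgroup of $\bH$.
\item The group $X/A$ is a quotient of a $p$-subgroup of $N_{\wh G}(\bT,\theta)/T$, for some pair $(\bT,\theta)$ in the series of the label of $\wt b$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $(\bH,c)=(\wt\bG,\wt b)$. At each step we keep the conditions $\Br_X(c)\ne0$ and $\bH=C^\circ_{\wt\bG}(X\cap Z(\bH))$. If $X\cap H$ is not central in $\bH$, choose a noncentral $z\in X\cap H$ with $[z,X]\le Z(\bH)$. Then $\bH_1=C_\bH^\circ(z)$ is $X$-stable and smaller than $\bH$. Since $C_H(z)/H_1$ is a $p$-group, $\Br_z(c)$ is an $X$-stable sum of blocks of $H_1$. One of them, $c_1$, is $X$-stable with $\Br_X(c_1)\ne0$. Replace $(\bH,c)$ by $(\bH_1,c_1)$ and repeat. When the process stops, (a) holds.

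Let $x$ be the label of $c$ at some step. By \cite[Th\'eor\`eme 3.2]{BM}, the series of the label of $c_1$ fuses into that of $x$. Moreover,
\[
d^z\Delta_x=\sum_{x_1}d^1\Delta_{x_1},
\]
where $x_1$ runs over the $p'$-labels of $H_1$ that fuse into $x$. Indeed, both sides are uniform and have the same Lusztig restrictions to maximal tori, because characters of $p'$-order are trivial on $z$. If $c_1$ is semisimple, then $c_1\,d^z\Delta_x$ is nonzero at $1$. By Brauer's second main theorem $c\Delta_x\ne0$, so $c$ is semisimple. This proves (b).

Part (c) is a Frattini argument. So is (d), because the pairs $(\bT,\theta)$ in the series of the label of $c$ with $\bT$ of maximal $\FF_q$-rank form one $H$-class.
\end{proof}

Let $Y$ be the $p$-subgroup in (c) or (d), and let $\cY$ be its preimage in the corresponding normalizer in $\wt G\rtimes E$, taken modulo $T_0$ or $T$. Then $\cY$ is a central extension of $Y$ by $\langle F\rangle$, and it permutes the roots, preserving angles. Its derived subgroup $\cY'$ is a $p$-subgroup of the Weyl group $W$, so it acts faithfully on $\Phi$. In case (c), $\cY$ stabilizes a base of the root system of $\bH$. In case (d), since $Z(\wt\bG)$ is connected, $\cY'$ lies in the Weyl group $W(s)$ of $C^\circ(s)$, and $\cY$ stabilizes the root system $\Phi(s)$ of $W(s)$.

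\begin{lem}\label{lem:bounds}
Let $k$ be the derived length of a Sylow $p$-subgroup of $W(s)$.
\begin{enumerate}[\rm(a)]
\item We have $\dl(X)\le k+2$. If $X\le\wt G$, then $\dl(X)\le k+1$.
\item If $\Aut(\Phi)$ has abelian Sylow $p$-subgroups, then $X$ is metabelian.
\item Suppose that exactly one $F$-component of $C^\circ(s)$ has Weyl group of order divisible by $p$, and let $\Psi_1$ be the root system of one of its simple factors. If $\Aut(\Psi_1)$ has abelian Sylow $p$-subgroups, then $X$ is metabelian.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the remarks above. A finite quotient of $\cY$ is the direct product of a $p$-group and a central $p'$-group, which gives (b).

In (c), the group $\cY$ stabilizes the root system $\Psi$ of the given $F$-component, and $\cY'$ acts faithfully on $\Psi$. As $F$ permutes the components of $\Psi$ cyclically, its centralizer in $\Aut(\Psi)$ is generated by $F$ and a subgroup that embeds in $\Aut(\Psi_1)$. This centralizer has abelian Sylow $p$-subgroups, so $\cY'=1$.
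\end{proof}

The second statement of (a) holds, with the same proof, for a defect group of a block of any connected reductive group.

\subsection{The prime \texorpdfstring{$2$}{2} in odd characteristic}

Let $p=2$. Suppose first that $b$ is not semisimple. By Lemma \ref{lem:descent}(b) and (U1), $\bH$ has a component of exceptional type. If $\bH=\wt\bG$, then $X/A$ embeds in $E/\langle F\rangle$ and is abelian. Otherwise $\bG$ is of type $E_7$ or $E_8$, and the component is of type $E_6$ or $E_7$. The stabilizer in $\Aut(\Phi)=W$ of a base of this component embeds in $C_2\times\Sym_3$. So $\cY'=1$ in Lemma \ref{lem:descent}(c). In both cases $X$ is metabelian.

Now let $b$ be semisimple. By Lemma \ref{lem:bounds}(a), we may assume that $k\ge1$, and (i) will follow from $a\ge k+1$. For an $F$-component $C_1$ of $C^\circ(s)$, let $t$ be an element of order $4$ in the subgroup $\SL_2(q^d)$ attached to its highest root $\alpha$. We take this subgroup in the simply connected cover of $\bG^*$. Suppose that $t^2$ is not central there. Then the image of $t$ in $C(s)^F$ is real of order $4$, so its class has even length. Lemma \ref{lem:link} now gives a character of positive height for each unipotent character $\eta$ in the principal block of $C^\circ(st)^F$.

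Assume that not all components have type $A_1$. Choose $C_1$ not of type $A_1$, with Sylow $2$-subgroups of its Weyl group of derived length $k$. Some root pairs to $1$ with $\alpha^\vee$, so $t^2$ is not central. In each simple factor of $C_1$, the centralizer of $t$ has root system $\alpha^\perp$. The last row of the following table bounds from below the number of values $\eta(1)_{q_0}$.
\[
\begin{array}{c|ccccccccc}
C_1&A_r&B_r&C_r&D_r&{}^3D_4&G_2&F_4&E_6,E_7&E_8\\\hline
\alpha^\perp&A_{r-2}&A_1B_{r-2}&C_{r-1}&A_1D_{r-2}&A_1^3&A_1&C_3&A_5,D_6&E_7\\
\text{values}&r-1&r&r&r&2&2&4&6&5
\end{array}
\]
This follows from (U1), since the unipotent degrees of a simple classical group of rank $j$ involve at least $j+1$ different powers of $q$ \cite[\S13.8]{Carter}. For $\alpha^\perp=E_7$, use (U2) and the characters $\phi_{1,0}$, $\phi_{7,1}$, $\phi_{27,2}$, $\phi_{21,3}$ and $\phi_{189,5}$.

We have $k=\lfloor\log(r+1)\rfloor$ for $A_r$, and $k\le1+\lfloor\log r\rfloor$ for $B_r$, $C_r$ and $D_r$. By Lemma \ref{lem:pgroups}(a), $k\le2,1,3,3,3,4$ for $D_4$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, respectively. So the table gives $2^k=O(a)$. It also gives $a\ge k+1$, except for $A_2$, $A_3$, $C_2$ and ${}^3D_4$, where it is one short. These four groups have unipotent characters of the even degrees
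\[
Q(Q+1),\qquad Q^2(Q^2+1),\qquad \tfrac12Q(Q+1)^2,\qquad \tfrac12Q^3(Q^3+1)^2,
\]
respectively. Lemma \ref{lem:link} with $t=1$ supplies the missing orbit.

Finally, assume that all components have type $A_1$, so that $k=1$. By Lemma \ref{lem:bounds}(c), we may assume that there are two $F$-components, with corresponding elements $t_1$ and $t_2$. If $t_1^2$ is not central, take $t=t_1$ and $\eta=1,\mathrm{St}$ to get $a\ge2$. The same applies to $t_2$.

It remains to see that $t_1^2$ and $t_2^2$ are not both central. If a root $\beta$ lies in the rational span of the roots of $C^\circ(s)$, then $2\beta$ lies in their integral span. As $s$ has odd order, $C^\circ(s)$ is therefore a Levi subgroup. So $t_1^2$ and $t_2^2$ are products of elements $\gamma^\vee(-1)$ over disjoint nonempty sets of simple roots $\gamma$. But two distinct central involutions exist only in type $D_{2n}$, and there the corresponding sets of simple roots intersect.

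\subsection{Exceptional groups at odd primes}

Let $p$ be odd. By Lemma \ref{lem:bounds}(b), which also covers all groups of type $D_4$, we need only consider $p=3$ and $\bG$ of type $E_r$. The Sylow $3$-subgroups of $W$ are metabelian, so $\dl(X)\le3$. We assume that $\dl(X)=3$ and prove that $a\ge2$. Choose $\eps=\pm1$ with $3\mid q-\eps$.

In both cases (c) and (d) of Lemma \ref{lem:descent}, the image of $\cY$ in $\Aut(\Phi)$ has a nonabelian Sylow $3$-subgroup $P_0$. As $r\le8$, the rational reflection module has a $6$-dimensional irreducible $P_0$-submodule $U$, with endomorphism field $\mathbb Q(\zeta_3)$, on which $P_0'$ has no nonzero fixed vector. On $U^\perp$, the group $P_0'$ acts trivially.

Suppose that $b$ is not semisimple, and use case (c). The orbits of $P_0$ on the base of $\bH$ have length at most $3$, so $P_0'$ fixes this base pointwise. Hence $\bH$ has semisimple rank at most $r-6$. By Lemma \ref{lem:descent}(b) and (U1), it follows that $r=8$ and that $\bH$ is a Levi subgroup of type $A_2(-\eps q)$.

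The map $F$ acts on the cocharacters of $\bT_0$ as $q\phi$, where $-\eps\phi\in W(A_2)\times W(E_6)$. The restriction $w$ of $-\eps\phi$ to $U$ commutes with $P_0$, so it is a root of unity in $\mathbb Q(\zeta_3)$. Since $-1\notin W(E_6)$, we have $w^3=1$. Now $Z(\bH)$ is a torus, and
\[
|Z(\bH)^F|=|\det(\eps qw+1)|\equiv\pm\det(w+1)\not\equiv0\pmod3 .
\]
Thus $A=1$, contrary to Lemma \ref{lem:descent}(a).

So $b$ is semisimple, and we use case (d). An element $u\in P_0'\cap Z(P_0)$ of order $3$ lies in $W(s)$ and has no nonzero fixed vector on $U$. Suppose that all components of $\Phi(s)$ have type $A$ or $D$. Then $u$ is a product of three disjoint $3$-cycles, so $\Phi(s)$ contains a subsystem $3A_2$. This spans a sublattice of index $3$ in the root lattice of a subsystem $E_6$. As $s$ is a $3'$-element, $\Phi(s)$ contains that subsystem, a contradiction. Hence $C^\circ(s)$ has a component of type $E_6$, $E_7$ or $E_8$.

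Let $t$ have order $3$ in the subgroup $\SL_2(q)$ attached to the highest root of this component. Its centralizer in the component has type $A_5$, $D_6$ or $E_7$, respectively, with central torus of order $q-\eps$. The order formulas show that $|C^\circ(s)^F:C^\circ(st)^F|$ is divisible by $3$, and by $9$ if the component is $E_6(\eps q)$. The index $|C(st)^F:C^\circ(st)^F|$ divides $|Z(G)|$. So it is prime to $3$ unless $G=E_6(\eps q)$, when it is at most $3$. Lemma \ref{lem:link} with $\eta=1,\mathrm{St}$ now gives $a\ge2$.

\subsection{Classical groups at odd primes}

Let $p$ be odd and let $\bG$ be classical, not of type $D_4$. We recall that for $Q\equiv1\pmod p$, the unipotent character $\eta_\mu$ of $\GL_m(Q)$ has $q_0$-part of its degree equal to $|Q|^{\nu(\mu)}$, and that $\eta_\mu(1)\equiv\pm\chi^\mu(1)\pmod p$.

\medskip
(1) \emph{Suppose that $G=\SL_n(\eps q)$ with $p\mid q-\eps$.} By (U1), $b$ is semisimple. The $F$-components of $C^\circ(s)$ have types $A_{m_i-1}(Q_i)$ with $Q_i\equiv1\pmod p$. Let $m_1$ be the largest $m_i$, so that $k=\lfloor\log_pm_1\rfloor$. If $k\ge2$, then Lemmas \ref{lem:partitions} and \ref{lem:link}, with $t=1$, give $a\ge p^{k-1}\ge k+1$. This suffices by Lemma \ref{lem:bounds}(a).

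If $k\le1$, then by Lemma \ref{lem:bounds}(a) and (c) we may assume that $m_2\ge p$, and we need $a\ge2$. If $(m_1,p)\ne(3,3)$, take $t=1$, and take $\eta=\eta_\mu\otimes1$ and $\eta_\mu\otimes\mathrm{St}$ with $p\mid\chi^\mu(1)$.

If $(m_1,p)=(3,3)$, take $t=\diag(1,\zeta_3,\zeta_3^2)$ in the first $F$-component, and $\eta=1,\mathrm{St}$. In $\GL_n$, the eigenvalue $1$ of $t$ has larger multiplicity than the others. So $t$ is not conjugate to $\zeta_3^{\pm1}t$, and $C(st)/C^\circ(st)$ is a $3'$-group. Hence $3$ divides $|C(s)^F:C(st)^F|$, and Lemma \ref{lem:link} applies.

\medskip
(2) \emph{In the remaining cases}, $p\nmid|Z(G)|$, and the outer automorphisms in $X$ are field automorphisms. We follow the primitive element argument of Fong and Srinivasan \cite{FS89}.

Let $V$ be the natural module, where we regard type $B$ as type $C$ if $q$ is even. Let $D$ be a defect group of $b$, and put $V_0=C_V(Z(D))$ and $V_+=[V,Z(D)]$. The Levi subgroup $K=C_G(Z(D))$ has a normal subgroup $K_+K_0$ of $p'$-index. This is a central product, over a $p'$-group, of factors acting on $V_+$ and on $V_0$. Since $D$ is a defect group of a block of $K$, we have $D=(D\cap K_+)\times(D\cap K_0)$. The second factor meets $Z(D)$ trivially, so it is trivial.

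Moreover $Z(K)_p\le Z(D)$. So we can choose $z\in Z(D)$ of order $p$ with $C_V(z)=V_0$, whose nontrivial eigenvalues form one orbit under the Frobenius action (together with inversion, outside type $A$). Then $\bM=C_\bG(z)$ is an $e$-split Levi subgroup, where $e$ is the order of $q$ modulo $p$. The group $M$ has a normal subgroup $M_+K_0$ of index prime to $pq$. Here $M_+=\bM_+^F$ agrees with a group $\GL_m(Q)$ up to central subgroups and indices prime to $pq$, and $Q=\pm q^d\equiv1\pmod p$.

Let $b_z$ be a block of $M$ with defect group $D$ that induces to $b$. It covers the product of a block $c_+$ of $M_+$ with defect group $D$ and a block of $K_0$ of defect zero, with character $\lambda_0$. By (U1), $c_+$ is semisimple. Let $s_+$ be its label, and let $A_{m_i-1}(Q_i)$ be the types of the $F$-components of $C^\circ(s_+)$. Let $m_1$ be the largest $m_i$, and now put $k=\lfloor\log_pm_1\rfloor$. By the remark after Lemma \ref{lem:bounds}, $\dl(D)\le k+1$. So $\dl(X)\le k+2$, and $k\ge1$.

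Fix $\zeta$ of order $p$ and $\zeta'$ of order $p^2$. Let $t\in C(s_+)^F$ be a $p$-element whose eigenvalues, as an element of $\GL_m(Q)$, lie in $\{\zeta,\zeta'\}$. Regard $t$ as an element of $\bM^*$ that is trivial on the factor dual to $K_0$. No root outside $\bM^*$ is trivial on $t$, and $p\nmid|Z(G)|$, so $C^\circ_{\bG^*}(t)C_{\bG^*}(t)^F\le\bM^*$.

Let $\psi\in\Irr(c_+)$ be the character given by Lemma \ref{lem:link} for $(t,\eta)$, and take $\xi\in\Irr(b_z)$ over $\psi\otimes\lambda_0$. Then $\chi=\pm R_\bM^\bG(\xi)$ is irreducible. We claim that $\chi\in\Irr(b)$. By \cite[Theorem 14.4]{CE04}, $d^1\xi$ is a linear combination of the functions $d^1\xi'$ with $\xi'\in\Irr(b_z)\cap\cE(M,p')$. By \cite[Theorem 2.5]{CE99}, all constituents of $R_\bM^\bG(\xi')$ lie in $b$. So $d^1\chi$ belongs to $b$, which proves the claim. The character $\chi$ has the same height as $\psi$, and $\chi(1)_{q_0}=\eta(1)_{q_0}\lambda_0(1)_{q_0}$.

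If $k\ge2$, take $t=\zeta I$. Lemma \ref{lem:partitions} gives $a\ge p^{k-1}\ge k+1$.

Let $k=1$. If $X$ is inner, then it is metabelian. Otherwise $q$ is a $p$th power, so $p^2\mid Q-1$ and the eigenvalue $\zeta'$ is available. If $(m_1,p)\ne(3,3)$, take $t=\zeta I$ and $t=\zeta'I$, with one $\eta$ of degree divisible by $p$. If $(m_1,p)=(3,3)$, let $t$ have eigenvalues $\zeta',\zeta,\zeta$ on the first $F$-component and $\zeta$ elsewhere, and take $\eta=1,\mathrm{St}$. Here $3$ divides $|C(s_+)^F:C(s_+t)^F|$. In both cases $a\ge2$.

\subsection{Groups of Lie type in defining characteristic}\label{ss:defining}

Let $L$ be a quotient of $G=\bG^F$, where $\bG$ is simple and simply connected of rank $r$ in characteristic $p$. Let $U$ be a Sylow $p$-subgroup of $G$. The block $b$ has defect group $U$, and it consists of all characters other than $\mathrm{St}$ over some $\omega\in\Irr(Z(G))$ \cite[Theorem 6.18]{CE04}. We may assume that $X$ lies in an extension of $U$ by an abelian group of field and graph automorphisms. If $h$ is the Coxeter number, then $\dl(U)\le\ell:=\lceil\log h\rceil$. So it suffices to show that $a\ge\ell$, or that $a\ge\ell-1$ when $X\le U$. Type $A_1$ does not occur, since $U$ is nonabelian.

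For ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, we have $\dl(X)\le2,3,4$, respectively. The last two groups have at least three unipotent degrees divisible by $p$ besides $\mathrm{St}(1)$ \cite[\S13.9]{Carter}. So we may assume that $F$ is a Frobenius map.

\medskip
(1) \emph{Let $G=\SL_3(\eps q)$.} Then $\ell=2$, and we may assume that $X\not\le U$. For each $\lambda$ in the cyclic group of order $q-\eps$, the series of $\diag(\lambda,1,1)$ contains a character with $\chi(1)_p=q$. Its central character is determined by $\lambda$ modulo cubes. So $a\ge2$ whenever the coset belonging to $\omega$ contains elements of two different orders.

This leaves $\SL_3(2)$, $\SU_3(8)$ with $\omega\ne1$, and $\SL_3(4)$. In the first case $X$ is metabelian. In the second, the outer automorphism of order $2$ inverts $\omega$, so $X\le U$. In the third, $b$ has exactly two characters of degree $45$ and two of degree $63$. Every $2$-element of $\Aut(G)_b$ that is not inner interchanges at least one of these pairs \cite{Atlas}. So (i) or (ii) holds.

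\medskip
(2) For the other groups, let $\tau(\bH)$ be the number of distinct order polynomials of $F$-stable maximal tori of $\bH$. This number does not decrease on passing to an overgroup of the same rank. The cycle types in the Weyl groups give $\tau(A_{m-1})=\pi(m)$ and
\[
\tau(B_2)=4,\quad\tau(B_3)=8,\quad\tau(B_4)=14,\quad\tau(D_4)=\tau({}^2D_4)=9,\quad\tau({}^3D_4)=7,\quad\tau(G_2)=5,
\]
with the same values for $C_r$ as for $B_r$.

The series $\cE(G,s)$ meets at least $\tau(C^\circ(s))$ orbits of $\Aut(G)$. Indeed, the $\Aut(G)$-orbit sums of its Deligne--Lusztig characters are nonzero invariant functions, and those belonging to different order polynomials are orthogonal.

By \cite[Theorem 6.8]{Ma07}, all nontrivial unipotent characters have degree divisible by $p$, except in $\Sp_{2r}(2)$, $F_4(2)$ and $G_2(3)$. In $\Sp_{2r}(2)$ and $F_4(2)$ there are four exceptions.

Let $\omega=1$, and take $s=1$. Outside these exceptional groups we get $a\ge\tau(\bG)-2\ge\ell$. For $F_4(2)$ we get $a\ge\tau(B_4)-6\ge\ell$. For $\Sp_{2r}(2)$ with $r\ge3$, we have $X\le U$ and $a\ge\tau(\bG)-6\ge\ell-1$. For $G_2(3)$ we have $X\le U$, and the degrees $78$ and $168$ give $a\ge2=\ell-1$.

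Let $\omega\ne1$. Choose an $F$-stable Levi subgroup $\bM$ with $[\bM,\bM]\cap Z(\bG)=1$, as follows.
\[
\begin{array}{c|ccccc}
\bG&A_r&B_r&C_r&D_r&E_6,E_7\\\hline
\bM&A_{r-1}&A_{r-1}&C_{r-1}&A_{r-2}&D_4
\end{array}
\]
Then $\omega$ extends to a character of $M/[\bM,\bM]^F$. So there is $s\in Z(\bM^*)^F$ such that $\cE(G,s)$ lies over $\omega$. The characters of $p'$-degree in this series are the semisimple ones, and they form one orbit. Hence $a\ge\tau(\bM)-1$.

This is at least $\ell$, except for $B_3$, $C_2$ and $D_4$, where it equals $\ell-1$. In these cases $q$ is odd, and we may take $s$ to be a $2$-element. If $X\not\le U$, then $q$ is a $p$th power, because $X$ fixes $\omega$. So $q-1$ has an odd prime divisor. Multiplying $s$ by a nontrivial element of odd order in $Z(\bM^*)^F$ gives a second series over $\omega$, with a label of different order. Thus $a\ge2(\ell-1)\ge\ell$.

For all classical groups of rank $r\ge4$ and all $\omega$, we have shown that
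\begin{equation}\label{eq:many}
a\ge\pi(r-1)-6 .
\end{equation}
As $2^{\dl(X)}=O(r)$, this gives $2^{\dl(X)}=O(a)$. The proof of Theorem \ref{th:quasi}, and hence of Theorem \ref{th:main}, is complete.\qed

\section{Logarithmic version}\label{s:log}

It remains to study the action of $D$ on $O_p(G)$. The first lemma uses the bisection argument from the alphabetic codes of Gilbert and Moore \cite{GiMo}.

\begin{lem}\label{lem:series}
Let a $p$-group $P$ act on a group $Q$, stabilizing each term of a normal series with factors $V_1,\dots,V_u$. If $\delta_i=\dl(P/C_P(V_i))$, then
\[
\dl(P/C_P(Q))\le\log\Big(\sum_i2^{\delta_i}\Big)+2 .
\]
\end{lem}

\begin{proof}
For an interval $I$ of indices, let $f(I)$ be the derived length of the group induced by $P$ on the corresponding section of $Q$. Automorphisms that act trivially on a normal subgroup and on its quotient commute with each other. So $f(I\cup I')\le\max\{f(I),f(I')\}+1$ for adjacent intervals.

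Place segments of lengths $2^{\delta_i}$ consecutively on a line. We claim that $f(I)\le j$ whenever $|I|\ge2$ and the midpoints indexed by $I$ lie in a half-open interval of length $2^{j-1}$. The $i$th midpoint is at distance more than $2^{\delta_i-1}$ from all others, so $\delta_i\le j-1$ for $i\in I$. The claim now follows by bisecting the interval and using induction on $j$. Apply it to the set of all indices.
\end{proof}

The next proof uses the standard analysis of primitive linear groups.

\begin{lem}\label{lem:linear}
Let $H$ be an irreducible linear group on a finite $\FF_p$-space $V$, with $r$ orbits on vectors. Let $\rho\ge1$ bound the ranks of the composition factors of $H$ that are of Lie type in characteristic $p$. If the Sylow $p$-subgroups of $H$ have derived length $\delta$, then $2^\delta=O(r(\rho+\log r)^3)$.
\end{lem}

\begin{proof}
Choose a system of imprimitivity $V=W^t$ such that the stabilizer of $W$ induces a primitive group $H_1$ on $W$. Let $r_1$ be the number of orbits of $H_1$. Counting the coordinates in each orbit gives $r\ge1+t(r_1-1)$. A composition factor of $H_1$ is a composition factor of $H$ or a section of $\Sym_t$. So those of Lie type in characteristic $p$ have rank at most $\rho_1=\rho+O(\log t)$, by \cite[Table 5.2.A]{KL}.

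Let $\FF_q$ be a maximal subfield of $\End(W)$ normalized by $H_1$, and put $m=\dim_{\FF_q}W$. Then $\delta\le\log t+\log m+2$. It therefore suffices to prove that
\[
m=O(r_1\log r_1+\rho_1^3).
\]

We may replace $H_1$ by $H_1\FF_q^\times$. Put $H_0=H_1\cap\GL_m(q)$. If $N\lhd H_1$ and $\FF_q^\times\le N\le H_0$, then $W$ is a homogeneous $N$-module. Its constituents are absolutely irreducible over $\FF_q$, by the maximality of $\FF_q$. Hence $F(H_0)$ is a central product of $\FF_q^\times$ with extraspecial groups, and $|F(H_0):\FF_q^\times|\le m^2$. Also, the components $L_j$ of $H_0$ have faithful absolutely irreducible representations over $\FF_q$, of degrees $m_j$ with $\prod m_j\le m$. Put $S_j=L_j/Z(L_j)$. Since $F^*(H_0)$ is self-centralizing in $H_0$ and $|\Aut(S_j)|\le|S_j|^2$,
\[
\log|H_1|=O\Big(\log q+\log^2(2m)+\sum_j\log|S_j|\Big).
\]

If $S_j$ is sporadic or of Lie type in characteristic other than $p$, then $\log|S_j|=O(\log^2m_j)$ by \cite[Theorem 5.3.9]{KL}. If $S_j$ is of Lie type over $\FF_{p^f}$, then $f\log p=O(\log q\log m_j)$ by \cite[5.4.6 and 5.4.7]{KL}. So $\log|S_j|=O(\rho_1^2\log q\log m_j)$ in this case. The alternating groups of degree at most $3\sqrt m+15$ contribute $O(\sqrt m\log^2(2m))$ in total.

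Suppose that $S_j=\Alt_k$ with $k>3\sqrt m+15$. By \cite{Ja} and \cite[\S5.3]{KL}, the group $L_j=\Alt_k$ acts on a fully deleted permutation module. So $m_j>\sqrt m$. There is at most one such component, and it is normal in $H_1$. The vectors $(1^i,(-1)^i,0^{k-2i})$ with $0\le i\le k/5$ have $\Alt_k$-orbits of pairwise different lengths. Hence $k\le5r_1$ and $\log|S_j|=O(r_1\log r_1)$.

The inequality $q^m\le r_1|H_1|$ now gives
\[
m=O\big(\rho_1^2\log(2m)+\sqrt m\log^2(2m)+r_1\log r_1\big),
\]
and the required bound follows.
\end{proof}

\begin{lem}\label{lem:rank}
Let $B$ be a reduced block of $G$, and put $n=n_p(B)$ and $Q=O_p(G)$. If $G/C_G(Q)$ has a composition factor $S$ of Lie type of rank $\rho$ in characteristic $p$, then $\rho=O(\log^4(n+2))$.
\end{lem}

\begin{proof}
We may assume that $\rho$ is large, so that $S$ is classical. Let $M/N\cong S^t$ be a chief factor of $G$ with $C_G(Q)\le N$. As $C_G(D)\le N$, the block $B$ is the only one covering the $G$-stable block of $N$ below it. Moreover $DN/N$ is a Sylow $p$-subgroup of $G/N$. For both facts see \cite[9.17, 9.19 and 9.20]{Na98}.

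Let $\theta\in\Irr(N)$ lie under a character $\chi\in\Irr(B)$ of height zero. Then
\[
\theta(1)_p\ge|N:D\cap N|_p=|G:D|_p=\chi(1)_p ,
\]
so $p\nmid\chi(1)/\theta(1)$. Hence $p\nmid|G:G_\theta|$, and the cohomology class of $\theta$ has $p'$-order. So $(G_\theta,N,\theta)$ is isomorphic to a character triple $(\Gamma,Z,\alpha)$ with $Z$ a central $p'$-group. By the Clifford correspondence, at most $n$ characters in $\Irr(\Gamma|\alpha)$ have degree divisible by $p$.

The group $J=O^{p'}((G_\theta\cap M)/N)$ contains a Sylow $p$-subgroup of $S^t$. By Tits' lemma \cite[Theorem 2.6.7]{GLS}, we have $J=\prod_i O^{p'}(P_i)$, where the $P_i$ are parabolic subgroups of $S$, possibly equal to $S$. Regard $R=O_p(J)$ as a normal subgroup of $\Gamma$.

Suppose that a Levi subgroup of $P_1$ has a simple factor of rank at least $\sqrt\rho$. This gives a component $L_1$ of $\Gamma/R$ with center of $p'$-order. Consider characters over $\alpha$ of the product of $Z$ and the conjugates of $L_1$. Fix the factors on the other conjugates, and let the factor on $L_1$ run over the orbits counted in \eqref{eq:many}. The resulting characters have degree divisible by $p$ and are pairwise non-conjugate in $\Gamma$. So $n\ge\pi(\lceil\sqrt\rho\rceil-1)-6$.

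Otherwise $P_1$ stabilizes a flag of totally singular subspaces with at least $c\sqrt\rho$ steps, where $c>0$ is absolute. Choosing a vector in each step, we find in $O_p(P_1)$ a full unitriangular group of degree at least $c\sqrt\rho$. Its derived subgroup contains one of degree $v=\lfloor c\sqrt\rho/2\rfloor$, whose elements have $\pi(v)$ different Jordan types. Jordan types are invariant under $\Aut(S)$. So $R'$ contains at least $\pi(v)$ classes of $\Gamma$, and $\Gamma$ has as many orbits on $\Irr(R')$. Every character of $\Gamma$ over a nontrivial character of $R'$ has degree divisible by $p$, and each orbit lies under a member of $\Irr(\Gamma|\alpha)$. Hence $n\ge\pi(v)-1$.

In both cases the result follows from the bound $\pi(m)>e^{2\sqrt m}/14$ of \cite{Maroti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:log}]
We may assume that $B$ is reduced. Put $Q=O_p(G)$.

Suppose that $D/Q$ is abelian. If $Q$ has nilpotency class $c$, then its lower central series gives $c-1$ pairwise non-conjugate nonlinear characters of $Q$. By Lemma \ref{lem:relative}(a), $c\le n+1$. So $\dl(D)\le\log(n+1)+2$.

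Now let $D/Q$ be nonabelian. The group $C_D(F^*(G))$ is abelian. It therefore suffices to bound the derived lengths of the groups that $D$ induces on $Q$ and on the product $M$ of each $G$-orbit of components.

For $M$, pass to a block of $G/Z(M)_p$ that is dominated by $B$ and has defect group $D/Z(M)_p$. It has at most $n$ characters of positive height, and it covers a stable block of $M/Z(M)_p$ of positive defect. Proposition \ref{prop:components} gives $\dl(D/C_D(M))\le\log n+O(1)$.

For $Q$, let $V_1,\dots,V_u$ be the factors of a $G$-chief series of $Q$, and let $r_i\ge2$ be the number of $G$-orbits on $V_i$. The group $Q$ contains at least $1+\sum(r_i-1)$ classes of $G$. So $\sum r_i\le2n$ by Lemma \ref{lem:classes}. By Lemmas \ref{lem:linear} and \ref{lem:rank},
\[
\sum_i2^{\dl(D/C_D(V_i))}=O\Big(\sum_ir_i\log^{12}n\Big)=O(n\log^{12}n).
\]
Lemma \ref{lem:series} now gives $\dl(D/C_D(Q))\le\log n+12\log\log n+O(1)$, as required.
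\end{proof}

\begin{example}[compare \cite{KLG}]
For $p\ge5$, take the Lie algebra over $\FF_p$ with basis $e_1,\dots,e_{p-1}$ and $[e_i,e_j]=(j-i)e_{i+j}$, where $e_l=0$ for $l\ge p$. Its class is less than $p$, so the Lazard correspondence turns it into a $p$-group $P$.

The $k$th derived subalgebra is spanned by the $e_i$ with $i\ge2^{k+1}-1$. So $\dl(P)\ge\log p-1$. If the lowest term of $x$ is a multiple of $e_i$, then $\operatorname{ad}x$ has rank at least $p-2-i$. Such elements therefore form at most $p^2$ conjugacy classes. Hence $n_p(P)\le p^3$, and $\dl(P)\ge\frac13\log n_p(P)-1$.
\end{example}

\end{document}
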